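\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[4]{{}_{#1}F_{#2}\biggl(\begin{array}{c}{#3}\\{#4}\end{array}\!\biggm|x\biggr)}

\begin{document}

\title[Euler's Transformation on Higher Levels]{Euler's Hypergeometric Transformation\\ on Higher Levels: All Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33C20; Secondary 33C05, 34Mxx, 41A21}

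\begin{abstract}
The identities that equate one series ${}_{r+1}F_r(x)$ to $(1-x)^\lambda$ times another are studied, with no genericity assumption. Unless the series satisfy a second-order differential equation, $\lambda$ must be an integer with $|\lambda|\le r-1$. Every nonzero integer in this range occurs, and the number of free parameters is exactly $r+2-|\lambda|$. The new transformations are defined by equalities of elementary symmetric polynomials. They extend a transformation of Maier, which has $\lambda=1$, and which is shown to be the only one with $r\ge2$ whose series satisfy no equation of order less than $r+1$. A necessary and sufficient condition is also given for non-integer exponents.
\end{abstract}

\maketitle

\section{Introduction}

Much is known about two-term transformations of hypergeometric functions of low order. Those that arise by pulling back the differential equation were classified by Goursat and Vid\=unas for ${}_2F_1$ (see~\cite{Vidunas}), and under mild assumptions by Kato for ${}_3F_2$~\cite{Kato}. The simplest of all is Euler's,
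\begin{equation}
\label{eq:euler}
\hyp21{a,\,b}{c}=(1-x)^{c-a-b}\ \hyp21{c-a,\,c-b}{c}.
\end{equation}
It has been carried to arbitrary order in two ways.

The first is due to Maier~\cite[Theorem~2.1]{Maier06}. He showed that if $\alpha_1,\dots,\alpha_{r+1}$ and $\beta_1,\dots,\beta_r$ have the same elementary symmetric polynomials of degrees $1,\dots,r$, then
\begin{equation}
\label{eq:maier}
\hyp{r+1}{r}{\alpha}{\beta+1}=(1-x)\ \hyp{r+1}{r}{\alpha+1}{\beta+1}.
\end{equation}
This has $r+1$ free parameters, but the exponent of $1-x$ is fixed at unity. It is equivalent to a telescoping sum of Slater~\cite[\S2.6.1]{Slater}, which Kadono has recently extended by including a polynomial factor~\cite{Kadono}.

The second is that of Miller and Paris~\cite{MP11,MP13}; see also \cite{Maier08} for ${}_3F_2$, and \cite{KP,Karp} for degenerate cases and later developments. There the exponent is free, but all except three of the parameters come in pairs with integer differences. The functions are therefore combinations of a ${}_2F_1$ and its derivatives, and they satisfy second-order differential equations.

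These results leave a natural question open. Call an identity
\begin{equation}
\label{eq:E}
\hyp{r+1}{r}{\alpha}{\beta}=(1-x)^\lambda\ \hyp{r+1}{r}{\alpha'}{\beta'},\qquad\lambda\ne0,
\end{equation}
an \emph{Euler transformation of level $r$ and exponent $\lambda$}. If the functions do not satisfy a second-order equation, which exponents are possible, and with how many free parameters? Multiplying a hypergeometric series by a positive integer power of $1-x$ usually gives another one, but of larger order. So the difficulty lies in the order being prescribed.

We answer the question completely. The possible exponents are $\pm1,\dots,\pm(r-1)$, and the number of free parameters is exactly $r+2-|\lambda|$. The lower bound comes from a family of transformations that contains~\eqref{eq:maier}. The upper bound holds with no restriction on the parameters. We also prove a converse to~\eqref{eq:maier}, and a converse to the Miller--Paris transformation.

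Several tools are borrowed. Series with polynomial weights are written much as in~\cite{Maier19}. Their reduced form is the Gosper--Petkov\v sek normal form~\cite{Gosper,Petkovsek}. It is close to the contraction of F\"urnsinn and Yurkevich~\cite{FY}, who also treat the minimality of the hypergeometric equation. The estimate in Lemma~\ref{lem:W} is a difference analogue of an argument of Laguerre~\cite{Laguerre}, and Section~\ref{sec:count} uses Hopf's lemma on bilinear maps~\cite{Hopf}.

The plan of the article is this. Section~\ref{sec:key} states the results, the main one being Theorem~\ref{thm:main}, and derives the transformation formula. The necessary conditions are obtained in Section~\ref{sec:converse} from the differential equation. In Section~\ref{sec:exist} the parametric constraints are shown to have non-degenerate solutions. The number of free parameters is bounded in Section~\ref{sec:count}.

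\section{Key results}
\label{sec:key}

We write $(\alpha)_n$ for the rising factorial, and for a product of rising factorials if $\alpha$ is a vector. For $(\alpha;\beta)\in\C^{r+1}\times\C^r$, with no $\beta_j$ in $\Z_{\le0}$,
\[
\hyp{r+1}{r}{\alpha}{\beta}=\sum_{n=0}^\infty\frac{(\alpha)_n}{(\beta)_n}\,\frac{x^n}{n!}.
\]
A scalar added to a vector is added to each entry. Also, $\theta=x\,d/dx$, and $\Pi_e$ is the space of polynomials of degree at most~$e$.

The \emph{dimension} of a set of parameter vectors is the least $e$ such that the set is covered by countably many algebraic varieties of dimension at most~$e$. Deleting countably many proper subvarieties from an irreducible complex variety leaves its dimension unchanged.

\begin{definition}
The \emph{rank} of a series is the least order of a homogeneous linear differential equation over $\C(x)$ that it satisfies. The two series in~\eqref{eq:E} have the same rank, which is at most $r+1$ and is called the rank of the transformation. For $m\ge1$, the set $\cE_r^m\subset\C^{r+1}\times\C^r$ comprises the left-hand parameter vectors $(\alpha;\beta)$ of all Euler transformations of level~$r$, exponent~$m$, and rank at least~$3$.
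\end{definition}

\begin{theorem}
\label{thm:main}
Let $r\ge2$.
\begin{enumerate}
\item If an Euler transformation of level $r$ has rank $k\ge3$, then its exponent is an integer, and $|\lambda|\le r+2-k\le r-1$.
\item If it has rank $r+1$, then it is~\eqref{eq:maier}, up to an exchange of the two series.
\item For $1\le m\le r-1$, the set $\cE_r^m$ is non-empty and has dimension exactly $r+2-m$.
\end{enumerate}
\end{theorem}

\begin{remark}
Exchanging the two series negates $\lambda$, so (iii) covers the negative exponents too. The left-hand series determines the right-hand one, so $\dim\cE_r^m$ is the number of free parameters.
\end{remark}

The transformations are most easily written with polynomial weights. Let $(a;b)\in\C^k\times\C^{k-1}$ have no entry in $\Z_{\le0}$, and let $P$ be a polynomial with $P(0)\ne0$. The corresponding \emph{weighted series} is
\[
F(a;b\mid P)=\sum_{n=0}^\infty\frac{(a)_n}{(b)_n}\,\frac{P(n)}{P(0)}\,\frac{x^n}{n!}.
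\]
If $P=\prod_{i=1}^d(n+\xi_i)$ has no zero in $\Z_{\ge0}$, this is ${}_{k+d}F_{k+d-1}(a,\xi+1;\,b,\xi;\,x)$. The weighted series is \emph{reduced} if for all $i,j$,
\begin{equation}
\label{eq:reduced}
a_i-b_j\notin\Z_{\ge0},\qquad P(-a_i)\ne0,\qquad P(1-b_j)\ne0.
\end{equation}
Section~\ref{sec:converse} shows that every weighted series has a reduced form, and that $k$ is then its rank. Throughout,
\[
A(n)=\prod_{i=1}^k(n+a_i),\qquad B(n)=(n+1)\prod_{j=1}^{k-1}(n+b_j),\qquad \sigma=\sum a_i-\sum b_j-1.
\]
A linear operator $T_m$ on polynomials is defined by $T_mP=P_m$, where
\begin{equation}
\label{eq:T}
P_0=P,\qquad P_i(n)=A(n-i)P_{i-1}(n)-B(n-1)P_{i-1}(n-1).
\end{equation}

\begin{definition}
For $d,u\ge0$ and $\delta\ge1$, the set $\cU_{k,d}^{u,\delta}\subset\C^k\times\C^{k-1}\times\C^d$ comprises all $(a;b;\xi)$ such that for some $\eta\in\C^u$,
\begin{equation}
\label{eq:sym}
S_l(a,\,\xi+1,\,\eta)=S_l(1,\,b,\,\xi,\,\eta+1),\qquad l=1,\dots,\delta.
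\end{equation}
Here $S_l$ is the $l$'th elementary symmetric polynomial in $k+d+u$ variables.
\end{definition}

\begin{theorem}
\label{thm:formula}
Let $F(a;b\mid P)$ be a weighted series with $P=\prod_{i=1}^d(n+\xi_i)$. Let $m\ge1$, suppose that no $a_i-m$ is in $\Z_{\le0}$, and put $Q=T_mP$. Then
\begin{equation}
\label{eq:formula}
F(a-m;b\mid Q)=(1-x)^m\,F(a;b\mid P),
\end{equation}
and
\begin{equation}
\label{eq:range}
(m-1)(k-2)\le\deg Q\le d+m(k-1).
\end{equation}
For each $\delta\ge1$, one has $\deg Q\le d+m(k-1)-\delta$ if and only if $(a;b;\xi)\in\cU_{k,d}^{u,\delta}$ for some $u\in\{0,\dots,m-1\}$.
\end{theorem}

\begin{remark}
The case $m=1$, $d=u=0$, $k=r+1$, $\delta=r$ is~\eqref{eq:maier}, with $a=\alpha+1$ and $b=\beta+1$.
\end{remark}

For the proof, let $h=n^\sigma(1+\mu_1n^{-1}+\mu_2n^{-2}+\cdots)$ be the formal solution of
\begin{equation}
\label{eq:h}
B(n)h(n+1)=A(n)h(n).
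\end{equation}
It exists and is unique, since comparing coefficients expresses $i\mu_i$ through the earlier~$\mu$'s. Each $\mu_i$ is a polynomial in the coefficients of $A$ and~$B$. For monic polynomials $P,U$ of degrees $d,u$, put
\[
W(n)=A(n)P(n+1)U(n)-B(n)P(n)U(n+1).
\]

\begin{lemma}
\label{lem:W}
One has $(a;b;\xi)\in\cU_{k,d}^{u,\delta}$ if and only if $\sigma+d=u$ and $Ph=U+O(n^{u-\delta})$ for some polynomial~$U$. If $\sigma+d=u$ and $Ph-U$ has exact order $n^{-N}$ with $N\ge1$, then $\deg W=k+d-1-N$. In particular, $N\le k+d-1$.
\end{lemma}

\begin{proof}
Let $U=\prod(n+\eta_i)$ and $\rho=Ph/U$. By~\eqref{eq:h},
\[
\frac{W(n)}{B(n)P(n)U(n+1)}=\frac{\rho(n+1)}{\rho(n)}-1.
\]
The equations~\eqref{eq:sym} say that the left side is $O(n^{-\delta-1})$. If $\sigma+d\ne u$, the right side has exact order~$n^{-1}$. If $\sigma+d=u$ and $\rho-1$ has exact order $n^{-j}$, the right side has exact order $n^{-j-1}$. Both assertions follow, the second by taking $j=N+u$.
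\end{proof}

So for $\delta>u$, the set $\cU_{k,d}^{u,\delta}$ is an algebraic variety defined by $\delta-u$ equations. They are $\sigma+d=u$, and the vanishing of the coefficients of $n^{-1},\dots,n^{-(\delta-u-1)}$ in~$Ph$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $g_n$ and $f_n$ be the coefficients of $F(a;b\mid1)$ and $F(a-1;b\mid1)$, with $g_{-1}=0$. Since $B(-1)=0$, for all $n\ge0$ one has
\[
g_n=f_n\,\frac{A(n-1)}{A(-1)},\qquad g_{n-1}=f_n\,\frac{B(n-1)}{A(-1)}.
\]
Hence $P(n)g_n-P(n-1)g_{n-1}=P_1(n)f_n/A(-1)$, and $P_1(0)=A(-1)P(0)\ne0$. This is~\eqref{eq:formula} for $m=1$, and iteration gives the general case. In particular, $Q\ne0$.

Let $\nabla$ be the backward difference. The same computation, applied to~\eqref{eq:h}, gives
\begin{equation}
\label{eq:nabla}
\nabla^m(Ph)=\frac{Q(n)h(n)}{A(n-1)\cdots A(n-m)}.
\end{equation}
The right side has exact order $n^{\deg Q+\sigma-mk}$. The operator $\nabla^m$ lowers a leading exponent by exactly~$m$, unless that exponent lies in $\{0,\dots,m-1\}$. So if $\sigma+d$ is not in this set, then $\deg Q=d+m(k-1)$.

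Otherwise let $u=\sigma+d$, and let $U$ be the polynomial part of~$Ph$. As $\nabla^mU=0$ and $Q\ne0$, the difference $Ph-U$ has some exact order $n^{-N}$ with $N\ge1$. Then~\eqref{eq:nabla} gives
\[
\deg Q=d+m(k-1)-(u+N).
\]
Lemma~\ref{lem:W} now yields the stated criterion. It also yields $u+N\le m+k+d-2$, which is the lower bound in~\eqref{eq:range}.
\end{proof}

The next theorem says which identities exist besides~\eqref{eq:formula}, for series of any two orders.

\begin{theorem}
\label{thm:criterion}
Let $G=F(a;b\mid P)$ be reduced, with $d=\deg P$, and let $\lambda\in\C$ not be a negative integer. Then $(1-x)^\lambda G$ is a weighted series if and only if no $a_i-\lambda$ is in $\Z_{\le0}$, and one of the following holds.
\begin{enumerate}
\item $\lambda\in\Z_{\ge0}$.
\item $k=1$.
\item $k=2$ and $\lambda+b_1-a_1-a_2-d\in\Z_{\ge0}$.
\end{enumerate}
In that case, every reduced form of $(1-x)^\lambda G$ has parameters $(a-\lambda;b)$.
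\end{theorem}

\begin{remark}
Negative integer exponents are covered by exchanging the series. So this accounts for every Euler transformation between non-terminating series. (If either series terminates, the rank is~$1$ and both are elementary.) When the integer in (iii) is zero, the identity is that of Miller and Paris. When $\lambda=m\ge1$, the last assertion shows that the left side of~\eqref{eq:formula} is reduced.
\end{remark}

The equations~\eqref{eq:sym} have degenerate solutions, such as those with $Q=0$, and it must be shown that there are others. Given~$m$, call $(a;b;\xi)$ \emph{admissible} if the following hold: $F(a;b\mid P)$ is a reduced weighted series, no $a_i-m$ is in $\Z_{\le0}$, no two $\xi_i$ differ by~$1$, and neither $P$ nor $Q=T_mP$ has a zero in~$\Z_{\ge0}$. Both sides of~\eqref{eq:formula} then involve ordinary hypergeometric series of rank~$k$, and no parameters cancel on the right.

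\begin{theorem}
\label{thm:exist}
Let $k\ge3$, $d\ge0$, $0\le u<m$, and $u<\delta\le u+k+d-1$. The admissible points of $\cU_{k,d}^{u,\delta}$ form a non-empty set of dimension $2k+d+u-\delta-1$. Every $b$ with no entry in $\Z_{\le0}$ occurs among them.
\end{theorem}

Choosing $\delta$ so that the two orders agree gives the generalization of~\eqref{eq:maier}.

\begin{theorem}
\label{thm:level}
Let $3\le k\le r+1$, $m\ge1$ and $d=r+1-k$, and suppose that
\begin{equation}
\label{eq:km}
(k-2)\,m\le r-1.
\end{equation}
Then $\cU_{k,d}^{m-1,\,m(k-1)}$ contains a set of dimension $r+1-(m-1)(k-2)$ on which
\begin{equation}
\label{eq:level}
\hyp{r+1}{r}{a-m,\ \zeta+1}{b,\ \zeta}=(1-x)^m\ \hyp{r+1}{r}{a,\ \xi+1}{b,\ \xi}
\end{equation}
is an Euler transformation of rank~$k$. Here $-\zeta_1,\dots,-\zeta_d$ are the zeros of $T_mP$.

Conversely, \eqref{eq:km} holds for every Euler transformation of level~$r$, rank~$k$ and exponent~$m$ in whose left-hand series no upper parameter exceeds a lower one by an integer greater than~$1$.
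\end{theorem}

\begin{proof}
With $u=m-1$ and $\delta=m(k-1)$, the inequality $\delta\le u+k+d-1$ is~\eqref{eq:km}. So by Theorem~\ref{thm:exist} the admissible points form a set of the stated dimension. On it $\deg Q\le d$, by Theorem~\ref{thm:formula}. The points with $\deg Q<d$ lie in $\cU_{k,d}^{u,\delta+1}$. If~\eqref{eq:km} is an equality there are none, by~\eqref{eq:range}. If it is not, they form a set of smaller dimension, by Theorem~\ref{thm:exist}. At the remaining points, \eqref{eq:formula} is~\eqref{eq:level}.

For the converse, Lemma~\ref{lem:reduce} below gives the left-hand series a reduced form whose weight has degree at most $r+1-k$. By Theorem~\ref{thm:criterion}, the identity is an instance of~\eqref{eq:formula} with $Q$ proportional to this weight. So $(m-1)(k-2)\le r+1-k$ by~\eqref{eq:range}, and this is~\eqref{eq:km}.
\end{proof}

The case $k=3$ shows that $\dim\cE_r^m\ge r+2-m$ for $1\le m\le r-1$, because $(a;b;\zeta)$ determines~$P$. This is the lower bound in Theorem~\ref{thm:main}(iii).

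The first case with $m>1$ is $r=k=3$, $m=2$, and it can be written out. Its free parameters are $\xi,\eta,\tau$. Put $\omega=-(\tau-1)\,\xi\,(\eta-1)$, and define $a,b$ by
\begin{align*}
A(n)&=(n+\tau)(n+\xi)(n+\eta+1)+\omega,\\
B(n)&=(n+\tau)(n+\xi+1)(n+\eta)+\omega.
\end{align*}
Then~\eqref{eq:T} gives $T_2(n+\xi)=3\omega(\xi-\eta)(n+\zeta)$ with $\zeta=(2\tau+\xi-4)/3$, so that
\[
\hyp43{a_1-2,\,a_2-2,\,a_3-2,\,\zeta+1}{b_1,\,b_2,\,\zeta}
=(1-x)^2\ \hyp43{a_1,\,a_2,\,a_3,\,\xi+1}{b_1,\,b_2,\,\xi}.
\]

A second example shows that the hypothesis in the converse part of Theorem~\ref{thm:level} is needed. For $k\ge3$ put
\[
C(n)=(n+z+1)_{k-1}+\tau,\qquad B=(n+\eta)C+\omega,\qquad A=B+C,
\]
where $\omega=(1-\eta)C(-1)$. Then $T_21=\omega\,[C(n-1)-C(n-2)]=(k-1)\omega\,(n+z)_{k-2}$. Hence
\begin{equation}
\label{eq:long}
\hyp{k+1}{k}{a-2,\ z+k-2}{b,\ z}=(1-x)^2\ \hyp{k}{k-1}{a}{b}.
\end{equation}
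For instance, $k=3$ and $(z,\eta,\tau)=(-\frac16,\frac{19}{12},-\frac5{72})$ yield
\[
\hyp43{-\frac76,\,-\frac14,\,\frac23,\,\frac56}{\frac76,\,\frac{25}{12},\,-\frac16}
=(1-x)^2\ \hyp32{\frac56,\,\frac74,\,\frac83}{\frac76,\,\frac{25}{12}}.
\]
Suppose that $z,\eta,\tau$ are algebraically independent. Each of $A$ and $B/(n+1)$ is linear in~$\tau$ with coprime coefficients, and so is irreducible over $\mathbb{Q}(z,\eta,\tau)$. Their degrees in~$n$ differ and exceed~$1$, so no $a_i$, $b_j$ or $a_i-b_j$ is an integer. Thus~\eqref{eq:long} has rank~$k$. With a cancelling pair of parameters appended on the right it has level $r=k$, and it violates~\eqref{eq:km} if $k\ge4$.

\begin{remark}
The bound $|\lambda|\le r+2-k$ is therefore attained for $k=3$, $k=r$ and $k=r+1$. For a single prescribed rank with $4\le k\le r-1$, the largest exponent lies between $\lfloor(r-1)/(k-2)\rfloor$ and $r+2-k$. We determine it only under the hypothesis of Theorem~\ref{thm:level}. Theorem~\ref{thm:main} does not depend on that hypothesis.
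\end{remark}

\section{Necessary conditions}
\label{sec:converse}

\begin{lemma}
\label{lem:reduce}
Every weighted series has a reduced form. A non-terminating ${}_{r+1}F_r$ has a reduced form $F(a;b\mid P)$ in which $a,b$ are among its parameters, the others form pairs $(z_i+l_i;z_i)$ with $l_i\in\Z_{\ge0}$, and $P=\prod_{i=1}^{r+1-k}(n+z_i)_{l_i}$.
\end{lemma}

\begin{proof}
Choose a representation with $k$ least, and then with $\deg P$ least. If $a_i-b_j\in\Z_{\ge0}$, the polynomial $(a_i)_n/(b_j)_n$ could be absorbed in~$P$. A factor $n+a_i$ of~$P$ could be removed by raising~$a_i$. A factor $n+b_j-1$, in which $b_j\ne1$ because $P(0)\ne0$, could be removed by lowering~$b_j$. So the representation is reduced.

For the second statement, choose as many disjoint pairs $(z_i+l_i;z_i)$ as possible, and subject to this, minimize $\sum l_i$. The first condition in~\eqref{eq:reduced} holds by maximality. If $P(-a_j)=0$, then $a_j=z_i+l$ with $0\le l<l_i$ for some~$i$, and $(a_j;z_i)$ would be a shorter pair. If $P(1-b_j)=0$, then $b_j=z_i+l$ with $1\le l\le l_i$, and $(z_i+l_i;b_j)$ would be a shorter pair.
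\end{proof}

Solutions of differential equations will be taken on the disk $|x-\frac12|<\frac12$. The hypergeometric operator
\[
\prod_{j=1}^p(\theta+\beta_j-1)-x\prod_{i=1}^p(\theta+\alpha_i)
\]
is Fuchsian. Its exponents are $1-\beta_j$ at $x=0$ and $\alpha_i$ at $x=\infty$. At $x=1$ they are $0,1,\dots,p-2$ and $s=\sum\beta_j-\sum\alpha_i-1$; see~\cite[\S2]{BH}.

For all parameter values, this operator has at least $p-1$ independent solutions holomorphic at $x=1$. Indeed, in the recurrence for the Taylor coefficients there, the first $p-1$ coefficients are free. At most one later step is singular, and it imposes one linear condition while freeing one more coefficient.

A space of holomorphic solutions has a basis with distinct orders of vanishing, and these orders are exponents. Hence if $k-1\ge2$ independent solutions are holomorphic at $x=1$ and vanish there to order at least~$m$, then
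\begin{equation}
\label{eq:local}
p\ge m+k-\chi,\qquad\text{where $\chi=1$ if $s\in\Z$, and $\chi=0$ otherwise.}
\end{equation}

Let $V(G)$ denote the solution space of the equation of least order satisfied by~$G$.

\begin{lemma}
\label{lem:rank}
Let $G=F(a;b\mid P)$ be reduced, and let $L=B(\theta-1)-xA(\theta)$. Then $G$ has rank~$k$, and $P(\theta)$ maps $\ker L$ isomorphically onto $V(G)$. The exponents of $V(G)$ are $0,1-b_1,\dots,1-b_{k-1}$ at $x=0$, and $a_1,\dots,a_k$ at $x=\infty$. Moreover, $V(G)$ contains $k-1$ independent functions holomorphic at $x=1$.
\end{lemma}

\begin{proof}
The series $H=F(a;b\mid1)=\sum g_nx^n$ satisfies $LH=0$, and $G=P(\theta)H/P(0)$. So the rank is at most~$k$.

Suppose that $\sum_{i=0}^ex^iR_i(\theta)$ annihilates~$G$, with $R_0\ne0$. The constant term gives $R_0(0)=0$. For $n\ge e$, take the coefficient of $x^n$ and use $g_{n-i}=g_n\prod_{l=1}^iB(n-l)/A(n-l)$. Clearing denominators gives a polynomial identity, which shows that $B(n-1)$ divides
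\[
R_0(n)\,P(n)\,A(n-1)\cdots A(n-e).
\]
By~\eqref{eq:reduced}, none of the factors after $R_0$ vanishes at any $1-b_j$. So $R_0$ vanishes at each $1-b_j$ to at least the order of $B(n-1)$. If $0$ is not among these points, it is a simple zero of $B(n-1)$, and $R_0(0)=0$. Hence $B(n-1)$ divides $R_0$, and $\deg R_0\ge k$. The rank is therefore~$k$.

The case $P=1$ shows that $L$ is the minimal operator of~$H$. If $M$ is that of~$G$, then $L$ is a right factor of $MP(\theta)$, so $P(\theta)\ker L\subset V(G)$. By~\eqref{eq:reduced} and $P(0)\ne0$, the operator $P(\theta)$ preserves the initial power of~$x$ in any Frobenius solution at $0$ or~$\infty$, and also the degree in $\log x$ of its coefficient. So it is injective on $\ker L$ and preserves the exponents at these points. Finally, it preserves holomorphy at $x=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $F=(1-x)^\lambda G$ is a weighted series. Then $V(F)=(1-x)^\lambda V(G)$. By Lemma~\ref{lem:rank}, any reduced form of~$F$ has parameters $(a-\lambda;b)$, so no $a_i-\lambda$ is in~$\Z_{\le0}$.

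Assume $\lambda\notin\Z$. The functions in $V(G)$ that are holomorphic at $x=1$ form a subspace of dimension at least $k-1$. So do those that are $(1-x)^{-\lambda}$ times a holomorphic function. The two subspaces meet only in zero, so $2(k-1)\le k$ and $k\le2$.

Let $k=2$ and $s=b_1-a_1-a_2$. The monodromy at $x=1$ of $\ker L\cong V(G)$ has the eigenvalue $e^{-2\pi i\lambda}\ne1$, so $s\equiv-\lambda\pmod\Z$. The corresponding solution $y$ of~$L$ has exact order $(1-x)^s$. As $s\notin\Z$, the function $P(\theta)y$ has exact order $(1-x)^{s-d}$. Since $(1-x)^\lambda P(\theta)y$ is holomorphic, $\lambda+s-d\in\Z_{\ge0}$. This proves necessity.

Sufficiency in case (i) is Theorem~\ref{thm:formula}. In cases (ii) and (iii) there is an integer $e\ge d$ such that
\[
F(a;b\mid1)=(1-x)^{e-\lambda}\,\tilde H,\qquad \tilde H=F(a-\lambda+e;b\mid1).
\]
In (ii) take $e=d$, and in (iii) take $e=\lambda+s$ and use~\eqref{eq:euler}. Applying $(1-x)^\lambda P(\theta)$ gives $(1-x)^\lambda G=\sum_{i=0}^eR_i(\theta)\,x^i\tilde H$ for certain polynomials~$R_i$. For all $n\ge0$, the $n$'th coefficient of $x^i\tilde H$ is that of $F(a-\lambda;b\mid1)$, times a constant, times the polynomial
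\[
\prod_{l=1}^iB(n-l)\prod_{l=0}^{e-i-1}A(n-\lambda+l).
\]
So $(1-x)^\lambda G$ is a weighted series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i),(ii)}]
Since $k\ge3$, neither series terminates, and $\lambda\in\Z$ by Theorem~\ref{thm:criterion}. After an exchange, the identity reads $F=(1-x)^mG$ with $m\ge1$. By Lemma~\ref{lem:rank}, $V(F)$ contains $k-1$ independent functions that are holomorphic at $x=1$ and vanish there to order at least~$m$. They satisfy the hypergeometric equation of~$F$, which has order $r+1$. So~\eqref{eq:local} gives $r+1\ge m+k-1$, which is~(i).

If $k=r+1$, then $m=1$. By Lemma~\ref{lem:reduce} both series are reduced, with weight~$1$. By Theorem~\ref{thm:criterion} their parameters are $(a-1;b)$ and $(a;b)$, and by~\eqref{eq:formula} the polynomial $T_11$ is constant. With $\alpha=a-1$ and $\beta=b-1$, one has
\[
T_11=\prod_i(n+\alpha_i)-n\prod_j(n+\beta_j).
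\]
Its being constant is the hypothesis of~\eqref{eq:maier}.
\end{proof}

\section{Existence}
\label{sec:exist}

Admissible points will be found near infinity, where the difference equation~\eqref{eq:h} becomes a differential equation. Fix $b$ and~$\sigma$, and write
\[
C(n)=A(n)-B(n)=\sigma n^{k-1}+c_1n^{k-2}+\dots+c_{k-1}.
\]
The vector $c\in\C^{k-1}$ determines $a$ up to order. For $\eps\in\C$ put $B_\eps(t)=(t+\eps)\prod_j(t+\eps b_j)$. To each $(\eps,c)\in\C^k$ attach the formal solution $h=t^\sigma\sum_{i\ge0}\mu_it^{-i}$, $\mu_0=1$, of
\[
B_\eps(t)\,\frac{h(t+\eps)-h(t)}{\eps}=C(t)h(t).
\]
Attach also the operator $T_m^\eps$ obtained by applying, for $i=1,\dots,m$ in turn,
\begin{equation}
\label{eq:Teps}
P\longmapsto C(t-i\eps)P(t)+\frac{B_\eps(t-i\eps)P(t)-B_\eps(t-\eps)P(t-\eps)}{\eps}.
\end{equation}
Both depend polynomially on $(\eps,c)$. If $\eps$ has weight~$1$ and $c_i$ has weight~$i$, then $\mu_i$ is homogeneous of weight~$i$.

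At $\eps=1$ these are the $h$ and $T_m$ of Section~\ref{sec:key}. A point with $\eps\ne0$ is taken to $\eps=1$ by the \emph{rescaling} $t=\eps n$, which replaces $c_i$ by $c_i/\eps^i$. At $\eps=0$, the map~\eqref{eq:Teps} is $P\mapsto CP+t^kP'-(i-1)kt^{k-1}P$, and
\begin{equation}
\label{eq:limit}
h=t^\sigma\exp\Bigl(-\sum_{i=1}^{k-1}\frac{c_i}{i\,t^i}\Bigr),\qquad T_m^0P=t^{km}h^{-1}(Ph)^{(m)}.
\end{equation}
The statements of Lemma~\ref{lem:W} about $\deg W$ and $N$ hold at $\eps=0$ as well, with
\begin{equation}
\label{eq:W0}
W=CPU+t^k(P'U-PU')=t^kPU\,\rho'/\rho,\qquad\rho=Ph/U.
\end{equation}

In the rest of this section $\sigma$ is the integer $u-d$. For a polynomial~$R$, let $\ell(R)$ be the coefficient of $t^{-1}$ in~$Rh$. The Hankel determinant
\[
D_l=\det\bigl(\ell(t^{i+j})\bigr)_{0\le i,j<l}
\]
is a polynomial in $(\eps,c)$, homogeneous of weight $l(l+\sigma)$. Put $l_0=\max(0,-\sigma)$, so that $l_0\le d$. Then $D_{l_0}=\pm1$, and the weight of $D_l$ is positive for $l>l_0$.

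Suppose that $D_e\ne0$ at some point, where $e\ge l_0$. There is then a unique monic $P$ of degree~$e$ with $\ell(t^iP)=0$ for $i<e$. Let $U$ be the polynomial part of~$Ph$. If $Ph-U$ has exact order $t^{-N}$, then $N>e$ and
\begin{equation}
\label{eq:block}
D_N=\pm D_e\,\ell(t^{N-1}P)^{N-e}\ne0.
\end{equation}
To see this standard formula, pair the basis $1,\dots,t^{e-1},P,tP,\dots,t^{N-1-e}P$ with the basis $1,\dots,t^{N-1}$. The matrix is block triangular, and its second diagonal block is anti-triangular.

\begin{lemma}
\label{lem:hankel}
At a point with $\eps=0$ and $c\ne0$, no $k-1$ consecutive $D_l$ with $l\ge l_0$ vanish. For $j\le k-1$, the common zeros of $j$ consecutive $D_l$ with $l>l_0$ form a non-empty variety of pure dimension $k-j$ in~$\C^k$. Its intersection with $\eps=0$ has pure dimension $k-j-1$.
\end{lemma}

\begin{proof}
If $\eps=0$ and $c\ne0$, then $h$ is not rational, so $Ph\ne U$ above. Lemma~\ref{lem:W} gives $N\le e+k-1$. By~\eqref{eq:block}, each nonzero $D_e$ is followed by another within $k-1$ steps. This proves the first statement.

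Consequently $\eps$ and any $k-1$ consecutive $D_l$ with $l>l_0$ are $k$ homogeneous polynomials of positive weight, whose only common zero is the origin. Every component of the zero set of some of them contains the origin. Each further equation lowers the dimension there by at most one, so each lowers it by exactly one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Fix $b$ with no entry in $\Z_{\le0}$. We first find an admissible point with $\delta=u+k+d-1$, the largest value.

By Lemma~\ref{lem:hankel}, the variety $D_{d+1}=\dots=D_{d+k-2}=0$ contains a point $(0,c^0)$ with $c^0\ne0$, and $D_d\ne0$ there. Let $\Gamma$ be a component through this point, with the zeros of $D_d$ removed. It is not contained in $\eps=0$. On $\Gamma$, the monic polynomial $P$ of degree~$d$ defined above varies regularly. By~\eqref{eq:block}, $Ph-U=O(t^{-(k+d-1)})$. So by Lemma~\ref{lem:W}, each point of $\Gamma$ with $\eps\ne0$ rescales to a point $(a;b;\xi)$ of $\cU_{k,d}^{u,\,u+k+d-1}$.

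At $(0,c^0)$ the polynomial~\eqref{eq:W0} is a nonzero constant. Hence $C(0)P(0)\ne0$ there, and $P$ has simple zeros. Let a point of $\Gamma$ with $\eps\ne0$ tend to $(0,c^0)$. The rescaled parameters behave as follows.
\begin{enumerate}
\item The $-a_i$ are the zeros of $\eps^{k-1}B(n)+C(\eps n)$, which tends to a nonzero constant locally uniformly in~$n$. So $a_i\to\infty$.
\item The $-\eps a_i$ are the zeros of $B_\eps(t)+\eps C(t)$, which tends to~$t^k$. So $\eps a_i\to0$.
\item The $\eps\xi_i$ have distinct nonzero limits. So $\xi_i$, $\xi_i-a_j$, and $\xi_i-\xi_j$ for $i\ne j$ all tend to infinity.
\item For fixed~$n$, the value $Q(n)$ is a nonzero multiple of $(T_m^\eps P)(\eps n)$. The latter tends to $C(0)^mP(0)\ne0$.
\end{enumerate}
Admissibility is the non-vanishing of countably many polynomials in the coefficients of $A,B,P$. By (i)--(iv), none of them vanishes identically on the irreducible variety $\Gamma\setminus\{\eps=0\}$. So an admissible point exists with the given~$b$.

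Now let $\delta$ be arbitrary in the stated range, and put $N=\delta-u$. The point just found lies on $\cU_{k,d}^{u,\delta}$, which is defined by $N$ equations. A component through it has dimension at least $2k-1+d-N$, and its points are admissible outside countably many proper subvarieties. This is the required lower bound.

For the upper bound, fix $b$ and set $\eps=1$. It suffices to show that the admissible pairs $(c,P)$ form a set of dimension at most $k+d-N$. The weight $P$ is a monic element of
\[
K_c=\{R\in\Pi_d:\ \ell(t^iR)=0\ \text{ for }0\le i\le N-2\}.
\]
Write $\dim K_c=d+2-N+j$, where $j\ge0$. It is enough to show that the vectors $c$ that occur with a given~$j$ form a set of dimension at most $k-1-j$. This is trivial for $j=0$, so let $j\ge1$.

Then $N>-\sigma$. Otherwise the $N-1$ conditions defining $K_c$ would be independent, since their matrix on $t^{-\sigma-1},\dots,t^{-\sigma-N+1}\in\Pi_d$ would be unitriangular. The nonzero space $K_c$ contains a monic $R$ of some degree $e\le d+1-\dim K_c=N-1-j$. The leading exponent $e+\sigma$ of $Rh$ exceeds~$-N$, and since $R\in K_c$ it cannot be negative. So $e\ge l_0$. Also, $R$ is a null vector of the Hankel matrices of sizes $N-j,\dots,N-1$, whose determinants therefore vanish. If $j\le k-1$, Lemma~\ref{lem:hankel} gives the claim.

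If $j\ge k$, then $N>k+e-1$, so $Rh$ is a polynomial by Lemma~\ref{lem:W}. Then $R\,(Ph-U)$ is a polynomial that is $O(t^{e-N})$, and so it is zero. Thus $Ph=U$, and $Q=0$ by~\eqref{eq:nabla}. No such point is admissible.
\end{proof}

\section{The number of free parameters}
\label{sec:count}

It remains to prove that $\dim\cE_r^m\le r+2-m$. This does not follow from Theorem~\ref{thm:exist}. As~\eqref{eq:long} shows, zeros of the weight that differ by unity can merge into one pair of parameters, so a series of small order can have a weight of large degree.

In this section $\chi=1$ if $\sigma\in\Z$, and $\chi=0$ otherwise. The following lemma will bound a tangent space at $\eps=0$. In it, $\partial=d/dt$.

\begin{lemma}
\label{lem:tangent}
Let $h=t^\sigma\exp\bigl(-\sum_{i=1}^\kappa c_it^{-i}/i\bigr)$, with $\kappa\ge2$ and $c_\kappa\ne0$, and let $\cM=\C[t,t^{-1}]\,h$. Let $f$ be a nonzero element of $\partial^m\cM$, whose distinct zeros in $\C\setminus\{0\}$ are $-z_1,\dots,-z_w$. Put
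\[
\cR=\operatorname{span}\bigl\{1,\,t^{-1},\dots,t^{-\kappa},\,(t+z_1)^{-1},\dots,(t+z_w)^{-1}\bigr\}.
\]
Then $\cR_0=\{R\in\cR:Rf\in\partial^m\cM\}$ has dimension at most $w-m+2+\chi$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the space of linear functionals on $\cM$ that vanish on~$\partial\cM$. In terms of $\gamma_i=\gamma(t^ih)$, the condition is
\[
(i+1+\sigma)\gamma_i+c_1\gamma_{i-1}+\dots+c_\kappa\gamma_{i-\kappa}=0,\qquad i\in\Z.
\]
One may prescribe $\kappa$ consecutive values with large index and solve in both directions, so $\dim\Lambda=\kappa$. By integration by parts, every $\gamma\in\Lambda$ vanishes on $\Pi_{m-1}\,\partial^m\cM$.

\emph{Step 1: if $\gamma\in\Lambda$ vanishes on $\C[t]\,g$ for some nonzero $g\in\cM$, then $\gamma=0$.} The set $I=\{g\in\cM:\gamma(\C[t]\,g)=0\}$ is a $\C[t]$-module stable under~$\partial$. Choose $g=t^iRh$ in~$I$, where $R$ is a polynomial of least degree with $R(0)\ne0$. Then $I$ contains
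\[
t^{\kappa+1}g'-t^{\kappa+1}(i/t+h'/h)\,g=t^{i+\kappa+1}R'h,
\]
so $R$ is constant. Next, $(t^ih)'$ is $t^{i-\kappa-1}h$ times a polynomial with constant term $c_\kappa\ne0$. Together with $t^ih$, it generates $t^{i-\kappa-1}h$. By repetition $I=\cM$, so $\gamma=0$.

Call a nonzero $\gamma\in\Lambda$ \emph{exceptional} if $\gamma(Uf\cR)=0$ for some nonzero $U\in\Pi_{m-1}$.

\emph{Step 2: the exceptional functionals lie on finitely many lines, and there are none if $\chi=0$.} Put $\Phi=t^{\kappa+1}\prod_i(t+z_i)$, of degree $p=\kappa+w+1$. Then $\cR=t\,\Pi_{p-1}/\Phi$. Also $f'/f=\Psi/\Phi$, where $\Psi\in\Pi_{p-1}$ and $\Psi(0)\ne0$. Suppose $\gamma(Uf\cR)=0$. Since $\gamma(Uf')=-\gamma(U'f)=0$, and $\gamma(\Pi_{m-1}f)=0$, the functional $\gamma$ vanishes on
\[
(f/\Phi)\,\bigl(U\,\Pi_p+\Phi\,\Pi_{m-1}\bigr).
\]
Let $U_1,\Phi_1$ be the quotients of $U,\Phi$ by their monic greatest common divisor. Any element of $\Pi_p$ is congruent modulo $U_1$ to $\Phi_1R$ for some $R$ with $\deg R<\deg U_1$. Hence $U_1\Pi_p+\Phi_1\Pi_{m-1}\supset\Pi_p$. So $\gamma$ vanishes on $\Pi_p\,f_1$, where $f_1=f/\Phi_1\in\cM$.

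For $i\ge0$, the derivative $(t^i\Phi f_1)'$ is $f_1$ times an element of $\Pi_{i+p-1}$. Its coefficient of $t^{i+p-1}$ is $i+e$, for a fixed $e\in\sigma+\Z$. As $\gamma$ annihilates these derivatives, the values $\gamma(t^jf_1)$, $j\ge0$, all vanish if $\chi=0$. If $\chi=1$, they are determined linearly by at most one of them. By Step~1, the functionals in $\Lambda$ that vanish on $\Pi_p\,f_1$ form a space of dimension at most~$\chi$. Since $\Phi$ has finitely many monic divisors $\Phi_1$, Step~2 follows.

\emph{Step 3.} Choose a subspace $\Lambda_1\subset\Lambda$ of dimension $\kappa-\chi\ge1$ with no exceptional element. Consider the linear map
\[
\Pi_{m-1}\otimes\Lambda_1\longrightarrow\cR^*,\qquad U\otimes\gamma\longmapsto\bigl(R\mapsto\gamma(UfR)\bigr).
\]
Its projectivized kernel misses the Segre variety of decomposable tensors, which has dimension $m+\kappa-\chi-2$. So its rank is at least $m+\kappa-\chi-1$. (This is Hopf's lemma.) Its image annihilates~$\cR_0$. Therefore
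\[
\dim\cR_0\le(\kappa+w+1)-(m+\kappa-\chi-1)=w-m+2+\chi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Only the upper bound remains. By Lemma~\ref{lem:reduce}, the series belonging to a point of $\cE_r^m$ has a reduced form
\[
F(a-m;b\mid Q_z),\qquad Q_z=\prod_{i=1}^v(n+z_i)_{l_i},\qquad k\ge3,\quad l_i\ge1.
\]
Its other parameters form $r+1-k-v$ cancelling pairs, each of which contributes one dimension. By Theorems \ref{thm:criterion} and~\ref{thm:formula}, $Q_z\in T_m\Pi_d$ for some~$d$. There are countably many choices of $k,v,d$, the~$l_i$, and the ordering of the parameters, so these may be fixed.

The points $(b,\sigma,c,z)$ with $Q_z\in T_m\Pi_d$ form a constructible set. Call such a point \emph{good} if $F(a-m;b\mid Q_z)$ is a reduced weighted series. This condition excludes countably many hypersurfaces. So on an irreducible subvariety that has a good point, the good points are dense. Let $X$ be such a subvariety. It suffices to prove that
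\[
\dim X\le k+v-m+1.
\]
Choose a good point of~$X$, with $\sigma\notin\Z$ unless $\sigma$ is a constant integer on~$X$. Define $\chi$ by this point. The image of $X$ under $(b,\sigma)$ has dimension at most $k-\chi$. Let $Y$ be a component, through the chosen point, of the fiber of this map. Then $\dim X\le k-\chi+\dim Y$, and it suffices to prove that
\begin{equation}
\label{eq:goal}
\dim Y\le v-m+1+\chi.
\end{equation}
Let $\pi\colon Y\to\C^{k-1}$ be the projection to~$c$. There are two cases.

\emph{Case 1: $\dim\pi(Y)\le1$.} Let $Z$ be a component of the fiber of $\pi$ through the good point. We show that $\dim Z\le v-m+\chi$, which gives~\eqref{eq:goal}.

On $Z$ only $z$ varies. The series $F_z=F(a-m;b\mid Q_z)$ is annihilated by the hypergeometric operator
\[
L_z=B(\theta-1)\prod_{i=1}^v(\theta+z_i-1)-xA(\theta-m)\prod_{i=1}^v(\theta+z_i+l_i).
\]
By homogenizing in each $z_i$, this is defined up to a scalar for all $z\in(\PP^1)^v$. When $z_i=\infty$, the $i$'th factor of each product is omitted. In every case the exponent $s$ of $L_z$ at $x=1$ is congruent to $-\sigma$ modulo~$\Z$.

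By Lemma~\ref{lem:rank}, at every good point $V(F_z)$ lies in the finite-dimensional space
\[
\sum_{j=0}^{l_1+\dots+l_v}\theta^j\,\ker\bigl(B(\theta-1)-xA(\theta-m)\bigr),
\]
which does not depend on~$z$. Let $\mathcal H$ be its subspace of functions that are holomorphic at $x=1$ and vanish there to order at least~$m$. At a good point, \eqref{eq:formula} shows that $F_z$ is $(1-x)^m$ times a weighted series of rank~$k$. So by Lemma~\ref{lem:rank},
\[
\dim\bigl(\mathcal H\cap\ker L_z\bigr)\ge k-1.
\]
This is a closed condition on~$z$, so it holds on the closure $\bar Z$ of $Z$ in $(\PP^1)^v$. If $e=\dim Z$, then $\bar Z$ maps onto $(\PP^1)^e$ under some coordinate projection. It therefore has a point with at least $e$ infinite coordinates. There $L_z$ has order at most $k+v-e$, and~\eqref{eq:local} gives $k+v-e\ge m+k-\chi$. Thus $e\le v-m+\chi$.

\emph{Case 2: $\dim\pi(Y)\ge2$.} Let $\tilde Y$ be the closure in $\C\times\C^{k-1}\times(\PP^1)^v$ of
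\[
\bigl\{(\eps,\ \eps c_1,\dots,\eps^{k-1}c_{k-1},\ \eps z):\ \eps\ne0,\ (c,z)\in Y\bigr\}.
\]
It is irreducible of dimension $\dim Y+1$, so every component of $\tilde Y\cap\{\eps=0\}$ has dimension $\dim Y$. The projection of $\tilde Y$ to $(\eps,c)$ is closed and irreducible, has dimension at least~$3$, and contains the origin. Its section by $\eps=0$ therefore has dimension at least~$2$, and is not contained in the $c_1$-axis. Hence $\tilde Y\cap\{\eps=0\}$ has a component $Y_0$ on which the largest index $\kappa$ with $c_\kappa\not\equiv0$ is at least~$2$.

At each point of a dense subset of $\tilde Y$, there is a nonzero $P\in\Pi_d$ for which $T_m^\eps P$ is a scalar multiple of
\[
\prod_{i=1}^v\ \prod_{j=0}^{l_i-1}(t+z_i+j\eps).
\]
As before, factors with $z_i=\infty$ are omitted. This condition is closed, since $P$ ranges over a projective space. So it holds on~$Y_0$. Where $c_\kappa\ne0$, the operator $T_m^0$ is injective by~\eqref{eq:limit}, because $Ph$ cannot be a polynomial. So there is a unique $P\in\Pi_d$ with
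\begin{equation}
\label{eq:family}
(Ph)^{(m)}=f,\qquad f=t^{-km}\,h\prod_{z_i\ne\infty}(t+z_i)^{l_i}.
\end{equation}

Pass to a dense smooth open subset of $Y_0$ on which $c_\kappa\ne0$, and on which it is fixed which $z_i$ are zero, infinite, or equal to each other. On this subset $P$ varies holomorphically. The coordinates $c_1,\dots,c_\kappa$, together with the $w\le v$ distinct finite nonzero~$z_i$, embed the subset in affine space.

Differentiate~\eqref{eq:family} along a tangent vector, denoting the derivative by a dot. Then $\dot f\in\partial^m\cM$, and
\[
\frac{\dot f}{f}=-\sum_{i=1}^\kappa\frac{\dot c_i}{i\,t^i}+\sum_{z_i\ne0,\infty}\frac{l_i\,\dot z_i}{t+z_i}.
\]
So the tangent space maps injectively into the space $\cR_0$ of Lemma~\ref{lem:tangent}. The image consists of functions vanishing at $t=\infty$, so it omits the element $1\in\cR_0$. Hence
\[
\dim Y=\dim Y_0\le\dim\cR_0-1\le v-m+1+\chi.
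\]
This is~\eqref{eq:goal}, and the proof is complete.
\end{proof}

\begin{remark}
The order of the right-hand series was not used here, nor in the proof of Theorem~\ref{thm:main}(i) for $\lambda>0$. So for positive exponents, the bounds $m\le r+2-k$ and $\dim\cE_r^m\le r+2-m$ remain true if the right-hand series in~\eqref{eq:E} is allowed to have any order.
\end{remark}

\end{document}
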